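\documentclass[twocolumn,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}
\usepackage[a4paper,margin=2cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{\textbf{Model dependence of extensive air shower characteristics:
Sharp limits from particle production spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
Upper and lower limits are derived for the ratio of the air shower muon
numbers predicted by two hadronic interaction models. They are expressed via
averages over a single cascade step and hold for any number of hadron species,
without assuming Feynman scaling or a power law for the muon yield. The limits
are attained by the Heitler-Matthews cascade. For all models whose inclusive
spectra lie in a given error band and conserve energy, the exact range of the
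muon number and of the slopes of mean longitudinal profiles is obtained from a
nonlinear cascade equation. The results are applied to a published
parametrization of pion-air spectra, for which a 30\% muon enhancement at
$10^{19}$ eV is excluded for a $\pm 8$\% band above 1 TeV and is reached for a
$\pm 12$\% band.

\section{Introduction\label{intro.sec}}
The interpretation of data on extensive air showers (EAS) depends on Monte
Carlo (MC) generators of hadronic interactions (see \cite{eng11} for a review).
Such generators are calibrated with measurements of individual collisions,
whereas a shower involves a long chain of collisions of different hadrons.
A small error in the former may thus accumulate into a large error in the
latter. How large it can become is of direct relevance to the excess of muons
observed in EAS, relative to simulations \cite{alb22}.

In \cite{ost24}, the QGSJET-III and QGSJET-II-04 generators were found to agree
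within 5\% for the muon number $N_{\mu}$ and within 10 g/cm$^2$ for the shower
maximum depth $X_{\max}$. It was left open whether this is enforced by
accelerator data or by assumptions common to the two models. Subsequent studies
of microscopic modifications of QGSJET-III \cite{os24a,os24b} and of the QGSb
generator \cite{ost26,ops26} gave enhancements of $N_{\mu}$ of up to
$\simeq 10$\%. Other works changed the produced final states ad hoc
\cite{ulr11,rie24,bla26}, or fitted relations between $X_{\max}$ and the
properties of the first interaction across existing generators \cite{aug26}.
Each of these studies samples particular models, hence, cannot exclude a larger
effect from a modification which has not been tried.

On the analytic side, $N_{\mu}$ has been correlated with the energy fraction
$\langle x_E\,n_{\rm stable}\rangle$ taken by ``stable'' secondary hadrons
\cite{ost24}, or with the moment $\langle x_E^{\alpha}\,n_{\rm stable}\rangle$,
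$\alpha\simeq 0.9$ \cite{hil97,caz18,ops26}, whose change is compounded over an
effective number of cascade steps \cite{ost26}. These are estimates motivated
by the Heitler-Matthews (HM) model \cite{mat05}, with no control of their
errors. For example, in \cite{ops26}, one tune increases the latter moment by
0.4--0.8\% and $N_{\mu}$ by up to 2\%, while another increases the moment by
only 0.3--0.5\% and $N_{\mu}$ by up to 5\%.

Here we replace such estimates by inequalities valid for whole classes of
models. The treatment is analytic and no shower simulations are performed.
The comparison procedure is set up in Section \ref{proc.sec} and the limits on
the muon number are derived in Section \ref{muon.sec}. Section \ref{band.sec}
deals with models confined to an error band. Numerical consequences and the
longitudinal shower development are addressed in Section \ref{eas.sec}, and we
conclude in Section \ref{concl.sec}.

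\section{Procedure for comparing two interaction models\label{proc.sec}}
We work with the usual one-dimensional description of a shower (see, e.g.\
\cite{ber07}). A particle state $s=(h,E,X)$ consists of its type, energy, and
production depth, $s_0$ being the primary hadron. We compare a reference model
to a second one, marked by a tilde. The two may differ in both cross sections
and production spectra for hadrons with $E>E_*$, which we call active. All
other particles, and hadrons arriving at ground, are inactive and are treated
identically in both cases.

A cascade step is a free flight of an active hadron, followed by its collision
or decay. Short-lived secondaries like $\pi^0$ or $\rho$ are replaced by their
decay products. Denoting by $dn(s,s')$ the mean number of particles emerging
from the step in the state $s'$, we define
\be
dP(s,s')=x_E\,dn(s,s')\,,\quad \int\! dP=1\,, \label{p.eq}
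\ee
with $x_E=E'/E$, the normalization expressing energy
conservation.\footnote{We neglect the nucleon mass compared to $E_*$ and count
ionization losses as electromagnetic (e/m) energy. Such an energy weighting is
known in fragmentation theory as following a tagged fragment \cite{ber06}.}
For all models considered, we assume that the mean energy fraction remaining in
active hadrons after a step does not exceed some
$p_0<1$.\footnote{A flight and a collision may also be counted as two separate
steps. The arguments involving $p_0$ are then applied to a pair of successive
steps.\label{split.fn}}

Consider an observable which is a sum of contributions of subcascades, and let
$E\,u(s)$ be its mean value for a cascade started by $s$. For active $s$, one
has the adjoint cascade equation (cf.\ \cite{ply02})
\be
u(s)=\int_{\rm act}\!dP\;u(s')+\int_{\rm in}\!dP\;u(s')\,, \label{adj.eq}
\ee
the integrals running over active and inactive secondaries. The values of $u$
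for inactive particles are given, and we assume $\int_{\rm in}dP\,|u|$ to be
bounded. Iterating Eq.\ (\ref{adj.eq}) gives a geometrically convergent sum
over generations, so that $u$ is bounded for active hadrons. The same applies
to $\tilde u$, with $\tilde P$ in place of $P$.

We shall repeatedly use the following comparison rule. If a bounded function
$v$ satisfies, for all active $s$,
\be
v(s)\geq\int_{\rm act}\!d\tilde P\;v(s')+\int_{\rm in}\!d\tilde P\;u(s')\,,
\label{comp.eq}
\ee
then $\tilde u\leq v$. Indeed, let $\delta=\sup_s\max(\tilde u-v,0)$.
Subtracting Eq.\ (\ref{comp.eq}) from the equation for $\tilde u$, we get
$\delta\leq p_0\,\delta$, hence, $\delta=0$. Likewise, the opposite inequality
in Eq.\ (\ref{comp.eq}) implies $\tilde u\geq v$.

\section{Results for EAS muon content\label{muon.sec}}
Let now $u=N_{\mu}/E$, for any fixed selection of muons, e.g., $E_{\mu}>1$ GeV
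at sea level. We leave out muons originating from e/m subcascades. Thus, $u=0$
for e/m particles and neutrinos, and we take $u>0$ for active hadrons. All
secondaries other than e/m particles and neutrinos will be labeled ``had'', and
the inactive ones among them ``low''.

With $R=u(s')/u(s)$ computed in the reference model, we characterize one step
of the second model by
\begin{eqnarray}
q(s)&=&\int_{\rm had}\!d\tilde P\,,\qquad
A(s)=\int_{\rm had}\!d\tilde P\;R\,, \label{qa.eq}\\
j(s)&=&\ln (A/q)\,, \\
\ell(s)&=&\frac 1A\int_{\rm had}\!d\tilde P\;R\,\ln R\,, \label{l.eq}
\end{eqnarray}
assuming $A>0$. For a collision, $q$ is the quantity
$\langle x_E\,n_{\rm stable}\rangle$ of \cite{ost24}. In turn, $A$ is the
factor by which $N_{\mu}$ changes if only the first step is treated by the
second model. It reduces to $\langle x_E^{\alpha}\,n_{\rm stable}\rangle$ if
all hadrons have the same depth-independent yield $\propto E^{\alpha}$, while
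in general it weights each species by its own yield. Both $j$ and $\ell$
measure the growth of $\ln u$ per step, with $j\leq\ell$ by the convexity of
$R\ln R$.

Further, we need the mean muon yield per unit energy of the ``low''
secondaries, wherever those are produced:
\be
w(s)=\int_{\rm low}\!d\tilde P\;u(s')\Big/\!\int_{\rm low}\!d\tilde P\,,
\ee
and the ratios
\be
\rho_+=\frac{\sup_s w(s)}{u(s_0)}\,,\quad
\rho_-=\frac{\inf_s w(s)}{u(s_0)}\,. \label{rho.eq}
\ee
For a power law yield, both are of order $(E_0/E_*)^{1-\alpha}$, $E_0$ being
the primary energy.

Our main result consists of three implications, in each of which the condition
is to hold for all active $s$. For a constant $0\leq\theta<1$,
\begin{eqnarray}
\ln A\leq\theta\,j &\Rightarrow&
\tilde N_{\mu}/N_{\mu}\leq\rho_+^{\theta}\,, \label{up.eq}\\
\ln A\geq\theta\,\ell &\Rightarrow&
\tilde N_{\mu}/N_{\mu}\geq\rho_-^{\theta}\,, \label{gain.eq}
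\end{eqnarray}
and, for a constant $\theta\leq 0$,
\be
\ln A\geq\theta\,j \quad\Rightarrow\quad
\tilde N_{\mu}/N_{\mu}\geq\rho_+^{\theta}\,. \label{low.eq}
\ee
Thus, Eq.\ (\ref{up.eq}) limits a possible enhancement, Eq.\ (\ref{gain.eq})
guarantees one, and Eq.\ (\ref{low.eq}) limits a possible reduction.

To prove them, let $\bar R=R$ for active secondaries and $\bar R=w(s)/u(s)$ for
the ``low'' ones. This averaging leaves $A$ unchanged and, by convexity, does
not increase $\ell$. We take the trial function
\be
v(s)=W^{\theta}\,u(s)^{1-\theta}\,, \label{trial.eq}
\ee
with a constant $W$, for which one has identically
\begin{eqnarray}
\int_{\rm act}\!d\tilde P\;v+\int_{\rm low}\!d\tilde P\;W^{\theta}w^{1-\theta}
=v(s)\,\Phi(s)\,, \label{ident.eq}\\
\Phi(s)=\int_{\rm had}\!d\tilde P\;\bar R^{1-\theta}\,. \nonumber
\end{eqnarray}
The second term in Eq.\ (\ref{ident.eq}) has to be compared to the last term in
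Eq.\ (\ref{comp.eq}), which equals $\int_{\rm low}d\tilde P\,w$.

For Eq.\ (\ref{up.eq}), we choose $W=\sup w$, so that
$w\leq W^{\theta}w^{1-\theta}$. Since $\bar R^{1-\theta}$ is concave in
$\bar R$, Jensen's inequality for the normalized measure $d\tilde P/q$ gives
\be
\Phi\leq q\,(A/q)^{1-\theta}=A\,e^{-\theta j}\leq 1\,. \label{jensen.eq}
\ee
Hence, Eq.\ (\ref{comp.eq}) holds and
$\tilde u(s_0)\leq v(s_0)=\rho_+^{\theta}\,u(s_0)$.

For Eq.\ (\ref{low.eq}), we keep the same $W$. With $\theta\leq 0$, we have
$w\geq W^{\theta}w^{1-\theta}$ and the power $\bar R^{1-\theta}$ is convex.
All the inequalities are thus reversed and $\tilde u\geq v$.

For Eq.\ (\ref{gain.eq}), we choose $W=\inf w$, so that again
$w\geq W^{\theta}w^{1-\theta}$. Jensen's inequality for the exponential and the
normalized measure $\bar R\,d\tilde P/A$ gives
\be
\Phi=A\int_{\rm had}\!\frac{\bar R\,d\tilde P}{A}\,e^{-\theta\ln\bar R}
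\geq A\,e^{-\theta\ell}\geq 1\,.
\ee
Hence, $\tilde u\geq v$, which completes the proof.

None of the three limits can be improved in terms of $\theta$ and $\rho_{\pm}$.
Consider two HM cascades in which all secondaries have $x_E=1/m$, the hadrons
taking the energy fractions $q_0$ and $q$, respectively, and let $E_0=m^kE_*$.
Then $R=1/q_0$, $A=q/q_0$, $j=\ell=-\ln q_0$, and $\rho_{\pm}=q_0^{-k}$. For
$\theta=\ln A/j$, the conditions hold as equalities and
\be
\tilde N_{\mu}/N_{\mu}=(q/q_0)^k=\rho_{\pm}^{\theta}\,.
\ee
In this sense, the HM cascade is the extreme case among all cascades.

The limits give a precise meaning to the effective number of cascade steps used
in \cite{ost26}. If $A>1$ is the same for all $s$ and $\sup q<1$, we may take
$\theta=\ln A/\inf j$ in Eq.\ (\ref{up.eq}) and $\theta=\ln A/\sup\ell$ in
Eq.\ (\ref{gain.eq}). Writing $\tilde N_{\mu}/N_{\mu}=A^{n_{\rm eff}}$, we
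obtain
\be
\frac{\ln\rho_-}{\sup\ell}\leq n_{\rm eff}\leq\frac{\ln\rho_+}{\inf j}\,.
\label{neff.eq}
\ee

Finally, since differences between models typically grow with energy, it is
useful to let $\theta$ vary. With $W=\sup w$, we put $y=\ln(W/u)$ and consider
any differentiable $\theta(y)$ on the real axis, with $0\leq\theta\leq1$ and
$d\theta/dy\leq\theta(1-\theta)$. Let $\Theta(y)=\int_0^y\theta(y')\,dy'$. If,
for all active $s$,
\be
\ln A(s)\leq\Theta(y(s))-\Theta(y(s)-j(s))\,, \label{runcond.eq}
\ee
then
\be
\ln(\tilde N_{\mu}/N_{\mu})\leq\int_0^{\ln\rho_+}\!dy\;\theta(y)\,.
\label{run.eq}
\ee
Here the trial function is $\varphi(u)=u\,e^{\Theta(y)}$. Its derivative,
$e^{\Theta}(1-\theta)$, does not decrease with $y$, so $\varphi$ is concave in
$u$. Moreover, $\varphi(u)\leq\max(u,W)$, and $\varphi(w)\geq w$ for
$w\leq W$. By Jensen's inequality, the right-hand side of Eq.\ (\ref{comp.eq})
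is then at most $q\,\varphi(uA/q)=u\,A\,e^{\Theta(y-j)}$, which does not exceed
$\varphi(u)$ by Eq.\ (\ref{runcond.eq}).

\section{Models with production spectra in a given error band\label{band.sec}}
Let us now consider all energy-conserving models whose inclusive spectra
deviate from the reference ones by at most a fraction $\epsilon<1$:
\be
d\tilde P=r\,dP\,,\quad |r-1|\leq\epsilon\,,\quad \int\! r\,dP=1\,.
\label{band.eq}
\ee
The dependence of $r(s,s')$ on the types and energies of the particles is
otherwise arbitrary.

We first derive limits in closed form. Let $f=1-\int_{\rm had}dP$ be the energy
fraction lost to e/m particles and neutrinos in the reference model, and let
$\eta$ be such that, for all active $s$,
\be
\int_{\rm had}\!dP\;\max(1-R,0)\leq\eta\,f\,. \label{eta.eq}
\ee
One has $\eta=0$ if no ``had'' secondary yields fewer muons per unit energy
than its parent. A nonzero $\eta$ accounts, e.g., for very fast pions produced
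by nucleons.\footnote{Steps common to the two models have $A=1$ and $j\geq 0$,
so they satisfy the conditions of Eqs.\ (\ref{up.eq}) and (\ref{low.eq})
automatically. For common cross sections, Eq.\ (\ref{eta.eq}) is thus needed
for collisions only (cf.\ footnote \ref{split.fn}).} For
$\epsilon(1+2\eta)<1$, every model in the band obeys
\begin{eqnarray}
\rho_+^{\theta_-}\leq\tilde N_{\mu}/N_{\mu}\leq\rho_+^{\theta_+}\,,
\label{closed.eq}\\
\theta_{\pm}=\pm\frac{2\epsilon\,(1+\eta)}{1\pm\epsilon\,(1+2\eta)}\,.
\nonumber
\end{eqnarray}
Here $\rho_+$ is at most $\kappa=(1+\epsilon)/(1-\epsilon)$ times its value for
$r=1$, so that only the reference model has to be known.

Indeed, Eq.\ (\ref{adj.eq}) gives $\int_{\rm had}dP\,(R-1)=f$, hence,
$\int_{\rm had}dP\,|R-1|\leq(1+2\eta)f$. Since
$A-q=\int_{\rm had}dP\,r\,(R-1)$, we have
\be
|A-q-f|\leq\epsilon(1+2\eta)f\,,\quad |1-q-f|\leq\epsilon f\,.
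\ee
With $1-\theta_{\pm}=(1\mp\epsilon)/[1\pm\epsilon(1+2\eta)]$, this yields
\be
(1-\theta_+)(A-q)\leq 1-q\leq(1-\theta_-)(A-q)\,.
\ee
By Bernoulli's inequality, $A\,e^{-\theta j}=q\,(A/q)^{1-\theta}$ is at most
$q+(1-\theta)(A-q)$ for $0\leq\theta\leq1$, and at least this expression for
$\theta\leq0$. Therefore, $A\,e^{-\theta_+j}\leq1\leq A\,e^{-\theta_-j}$, and
Eq.\ (\ref{closed.eq}) follows from Eqs.\ (\ref{up.eq}) and (\ref{low.eq}).

Neither the multiplicity nor the number of generations appears in
Eq.\ (\ref{closed.eq}). For $\eta=0$, its exponents are the best possible. To
see this, let a step leave the hadron unchanged with probability $1/2$, and be
an HM collision otherwise. Take $r=1\pm\epsilon$ for hadrons with $x_E=1/m$,
$r=1\mp\epsilon$ for e/m particles, and $r=1\mp\epsilon(2q_0-1)$ for the
unchanged hadron. This satisfies Eq.\ (\ref{band.eq}) and gives
\be
\tilde N_{\mu}/N_{\mu}=\left[q_0+(1-q_0)\,\kappa^{\mp1}\right]^{-k}.
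\ee
For $q_0\to1$ at fixed $\rho_+=q_0^{-k}$, the ratio tends to $\rho_+$ raised to
the power $1-\kappa^{\mp1}=\theta_{\pm}$.

If the full reference spectra are used, one can find the exact range of
predictions. This applies to any additive observable and to a variable band
width $\epsilon(s,s')$, which may be small where data exist and large
elsewhere. The largest and the smallest values of $\tilde u(s)$ in the class
(\ref{band.eq}) are the unique bounded solutions $U_{\pm}$ of
\begin{eqnarray}
U_{\pm}(s)&=&\int\! dP\;U_{\pm}(s') \nonumber\\
&&\pm\,\min_c\int\! dP\;\epsilon\,|U_{\pm}(s')-c|\,, \label{env.eq}
\end{eqnarray}
with $U_{\pm}=u$ for inactive particles. The argument is that of robust dynamic
programming \cite{iye05,nil05} and of imprecise Markov chains \cite{kra19},
which becomes applicable to showers through Eq.\ (\ref{p.eq}). Unlike
differential sensitivity methods (e.g.\ \cite{lag19}), it involves no expansion
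in $\epsilon$.

For any allowed $r$, any function $U$, and any number $c$, energy conservation
gives
\begin{eqnarray}
\int\! dP\,(r-1)\,U&=&\int\! dP\,(r-1)(U-c) \nonumber\\
&\leq&\int\! dP\;\epsilon\,|U-c|\,. \label{med.eq}
\end{eqnarray}
Equality is reached if $c$ is a median of $U$ with respect to the weight
$\epsilon\,dP$ and
\be
r=1+\epsilon\;{\rm sgn}(U-c)\,, \label{opt.eq}
\ee
where ${\rm sgn}(0)\in[-1,1]$ is chosen to make $\int r\,dP=1$, as is possible
for a median. Thus, the right-hand side of Eq.\ (\ref{env.eq}) for $U_+$ equals
$\max_r\int r\,dP\,U_+$. If the values of $U_+$ for active hadrons change by at
most $\delta$, this maximum changes by at most $p_0\,\delta$. Iterations
therefore converge to a unique bounded solution. That solution satisfies
Eq.\ (\ref{comp.eq}) for every model in the band, hence, $\tilde u\leq U_+$.
For the model (\ref{opt.eq}) with $U=U_+$, Eq.\ (\ref{comp.eq}) is an equality,
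hence, $\tilde u=U_+$. The case of $U_-$ follows by changing the sign of the
observable.

It is noteworthy that an actual MC generator obeys further constraints: it
conserves energy event by event, respects the isospin symmetry, and has
depth-independent spectra. All such generators in the band lie between $U_-$
and $U_+$, but they need not reach the end points.

\section{Predictions for EAS characteristics\label{eas.sec}}
To see how tight the limits are, we use the approximations of \cite{os24a} for
the muon yield, $N_{\mu}\propto E^{0.9}$, and for the shape of the charged pion
spectrum in pion-nitrogen collisions at 1 PeV. We apply them at all energies,
with one hadron species and no depth dependence:
\be
\frac{dn}{dx_E}=\frac{x_E^{-1.3}\,(1-x_E)^{3.5}}{B(0.6,4.5)}\,,
\label{spec.eq}
\ee
$B$ being the Euler beta function. The normalization is fixed by
Eq.\ (\ref{adj.eq}). While this reference is idealized, the models compared to
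it may violate scaling in any way. We take $E_0=10^{19}$ eV and $E_*=1$ TeV.

Here $R=x_E^{-0.1}$, and the reference values of $q$ and $\ell$ are
\begin{eqnarray}
q_0&=&B(0.7,4.5)/B(0.6,4.5)=0.7473\,, \\
\ell_0&=&0.1\,[\psi(5.1)-\psi(0.6)]=0.3069\,,
\end{eqnarray}
with $\psi$ the digamma function. The ratio $w/u(E_*)$ is the mean of
$t^{-0.1}$ over $0<t=E'/E_*<1$, with the weight
$r\,t^{-0.3}(1-zt)^{3.5}$, $z=E_*/E$. Multiplying a weight by a nonincreasing
function of $t$ cannot lower such a mean. For $r=1$, the mean thus lies between
its values at $z=0$ and $z=1$, which are $7/6$ and $1/q_0$. Consequently,
\be
\rho_+\leq\kappa\,10^{0.7}/q_0\,,\qquad \rho_-\geq\tfrac76\,10^{0.7}\,,
\label{rhonum.eq}
\ee
where the first inequality holds for any $r$ in the band and the second for any
$r$ which does not increase with $x_E$. For a small constant $A-1>0$ and
$r\to1$, Eq.\ (\ref{neff.eq}) then gives $5.7<n_{\rm eff}<6.6$.

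Next, we apply Eq.\ (\ref{med.eq}) with $U=R$ and constant $\epsilon$. The
median corresponds to the point $x_c$ below which hadrons carry half of the
parent energy. In terms of the regularized incomplete beta function $I$, one
has $q_0\,I_{x_c}(0.7,4.5)=1/2$, i.e., $x_c=0.1542$. All models in the band
therefore obey
\begin{eqnarray}
A\leq A_*&=&1+\epsilon\,[2I_{x_c}(0.6,4.5)-1] \nonumber\\
&=&1+0.4363\,\epsilon\,, \\
q\leq q_*&=&q_0+\epsilon\,(1-q_0)\,.
\end{eqnarray}
Since $A\,e^{-\theta j}=A^{1-\theta}q^{\theta}$ increases with both $A$ and
$q$, Eq.\ (\ref{up.eq}) applies to all of them, with
$\theta=\theta_1=\ln A_*/\ln(A_*/q_*)$.

On the other hand, consider the model with $r=1+\epsilon$ for hadrons at
$x_E<x_c$ and $r=1-\epsilon$ for all other secondaries. It has $A=A_*$ and,
since $R\geq1$, $\ell\leq(1+\epsilon)\,\ell_0/A_*$. Thus, Eq.\ (\ref{gain.eq})
applies to it, with $\theta=\theta_2=A_*\ln A_*/[(1+\epsilon)\,\ell_0]$. The
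largest enhancement possible in the band is thereby enclosed from both sides,
the values being listed in Table \ref{band.tab}.

\begin{table}[htb]
\begin{centering}
\begin{tabular}{|ccccc|}
\hline
$\epsilon$ & $\theta_2$ & $\theta_1$ &
\multicolumn{2}{c|}{$\max\,\tilde N_{\mu}/N_{\mu}$}\tabularnewline
 & & & at least & at most \tabularnewline
\hline
0.02 & 0.0280 & 0.0296 & 1.05 & 1.06 \tabularnewline
0.04 & 0.0552 & 0.0586 & 1.10 & 1.13 \tabularnewline
0.08 & 0.107 & 0.115 & 1.20 & 1.27 \tabularnewline
0.12 & 0.156 & 0.169 & 1.31 & 1.44 \tabularnewline
\hline
\end{tabular}
\caption{Limits (rounded outwards) on the largest muon enhancement at
$E_0=10^{19}$ eV, for spectra within $\pm\epsilon$ of the reference
(\ref{spec.eq}) above $E_*=1$ TeV.}
\label{band.tab}
\par\end{centering}
\end{table}

For this reference, a 2\% band already permits a change of $N_{\mu}$ as large
as the 5\% quoted for QGSJET-III and QGSJET-II-04. A 4\% band permits the 10\%
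reached in \cite{os24a,ost26}. An enhancement of 30\% is impossible for
$\epsilon\leq 8$\%, whatever the energy dependence of the modification, and is
possible for $\epsilon=12$\%. Interestingly, the nearly optimal model above
\emph{reduces} the yield of the most forward hadrons, $x_E>0.15$, along with
the one of photons, in order to supply energy to softer hadrons.

As a rough comparison with published simulations, consider splitting every
second hadron into two of half the energy, as done for pions in \cite{os24a}.
Then $q=q_0$, $A=(1+2^{0.1})/2$, and
$\ell=\ell_0+0.1\ln2/(1+2^{-0.1})$. The split hadrons have the spectral shape
of a parent of energy $E/2$, so that $7/6\leq w/u(E_*)\leq 2^{0.1}/q_0$.
Equations (\ref{up.eq}) and (\ref{gain.eq}) give an enhancement between 19 and
24\%. The simulations of \cite{os24a}, in which kaons and nucleons were not
split, gave 15--20\%.

Coming now to the longitudinal development, the difference between the contents
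of two adjacent depth bins is an additive observable, both for the charged
particle profile and for the muon production profile. Applying
Eq.\ (\ref{env.eq}) to it, we find that the mean profile rises between these
bins for all models in the band if and only if $U_-(s_0)>0$. It falls for all
of them if and only if $U_+(s_0)<0$. The maximum of the mean profile is thus
confined to the remaining depth range.

A limit in closed form is available for the center of gravity $D(s)$ of a
shower, i.e., the energy-weighted mean depth at which its energy is deposited
or reaches the ground. For two arbitrary models, let
$\Delta(s)=\int d\tilde P\,D(s')-D(s)$ be the shift caused by changing the
first step only, and let $b(s)=\int_{\rm in}d\tilde P\geq1-q(s)$. Then
\be
\inf_s\frac{\Delta(s)}{b(s)}\leq\tilde D(s_0)-D(s_0)\leq
\sup_s\frac{\Delta(s)}{b(s)}\,. \label{depth.eq}
\ee
Indeed, for $v=D+C$ with a constant $C$, the right-hand side of
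Eq.\ (\ref{comp.eq}) equals $v+\Delta-bC$, and it remains to choose
$C=\sup\Delta/b$ or $C=\inf\Delta/b$. For $q\leq0.8$, the total shift is at
most five times the largest single-step shift, at any primary energy. This
contrasts with the muon number, for which $n_{\rm eff}$ grows as $\ln E_0$ in
the above example. Neither $D$ nor the maximum of the mean profile coincides
with the average of the event-by-event $X_{\max}$. The latter is not additive,
and we claim no limit on it or on its fluctuations.

\section{Conclusions\label{concl.sec}}
We derived sharp limits on the ratio of the muon numbers predicted by two
interaction models, Eqs.\ (\ref{up.eq}--\ref{low.eq}). They replace the
empirical correlation of $N_{\mu}$ with moments of hadron spectra by
inequalities valid for several hadron species, for arbitrary scaling
violations, and in the presence of decays. For spectra in a prescribed error
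band, we obtained limits in closed form, Eq.\ (\ref{closed.eq}), and the exact
range of any additive observable, Eq.\ (\ref{env.eq}). Unlike scans over model
tunes, these results cover all modifications in the band at once.

The numerical values refer to the idealized spectrum (\ref{spec.eq}). They
suggest that the agreement between QGSJET-III and QGSJET-II-04 for $N_{\mu}$
relies on theoretical constraints shared by the two models. To enforce it by
measurements of inclusive spectra alone, one would need a precision of about
2\% above 1 TeV, beyond the energies of the pion beam data used for their
calibration.

We have not evaluated the limits for QGSJET-III itself, which requires its
tabulated spectra. In such an application, rare states, e.g., hadrons produced
just above the ground, may weaken the closed-form limits, since those involve
extrema over all $s$. Equation (\ref{env.eq}) is free of this drawback. It uses
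the same tables as the usual cascade equations, with one weighted median to be
computed per step.

\begin{thebibliography}{99}
\bibitem{eng11} R.~Engel, D.~Heck, and T.~Pierog,
Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ \textbf{61}, 467 (2011).
\bibitem{alb22} J.~Albrecht \emph{et al.},
Astrophys.\ Space Sci.\ \textbf{367}, 27 (2022).
\bibitem{ost24} S.~Ostapchenko, arXiv:2403.16106.
\bibitem{os24a} S.~Ostapchenko and G.~Sigl,
Astropart.\ Phys.\ \textbf{163}, 103004 (2024), arXiv:2404.02085.
\bibitem{os24b} S.~Ostapchenko and G.~Sigl, arXiv:2409.05501.
\bibitem{ost26} S.~Ostapchenko, arXiv:2604.00975.
\bibitem{ops26} S.~Ostapchenko, T.~Pierog, and G.~Sigl, arXiv:2606.20221.
\bibitem{ulr11} R.~Ulrich, R.~Engel, and M.~Unger,
Phys.\ Rev.\ D \textbf{83}, 054026 (2011).
\bibitem{rie24} F.~Riehn, A.~Fedynitch, and R.~Engel,
Astropart.\ Phys.\ \textbf{160}, 102964 (2024).
\bibitem{bla26} J.~Bla\v{z}ek \emph{et al.}, arXiv:2601.12422.
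\bibitem{aug26} A.~Abdul Halim \emph{et al.} (Pierre Auger Collaboration),
arXiv:2607.22323.
\bibitem{hil97} A.~M.~Hillas,
Nucl.\ Phys.\ B Proc.\ Suppl.\ \textbf{52}, 29 (1997).
\bibitem{caz18} L.~Cazon, R.~Concei\c{c}\~ao, and F.~Riehn,
Phys.\ Lett.\ B \textbf{784}, 68 (2018).
\bibitem{mat05} J.~Matthews, Astropart.\ Phys.\ \textbf{22}, 387 (2005).
\bibitem{ber07} T.~Bergmann \emph{et al.},
Astropart.\ Phys.\ \textbf{26}, 420 (2007).
\bibitem{ber06} J.~Bertoin, \emph{Random Fragmentation and Coagulation
Processes} (Cambridge University Press, 2006).
\bibitem{ply02} A.~V.~Plyasheshnikov and F.~A.~Aharonian,
arXiv:astro-ph/0107592.
\bibitem{iye05} G.~N.~Iyengar, Math.\ Oper.\ Res.\ \textbf{30}, 257 (2005).
\bibitem{nil05} A.~Nilim and L.~El Ghaoui,
Oper.\ Res.\ \textbf{53}, 780 (2005).
\bibitem{kra19} T.~Krak, N.~T'Joens, and J.~De Bock, arXiv:1905.08781.
\bibitem{lag19} A.~A.~Lagutin \emph{et al.},
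Izv.\ Ross.\ Akad.\ Nauk, Ser.\ Fiz.\ \textbf{83}, 1092 (2019).
\end{thebibliography}

\end{document}
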